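\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{times,mathtools,amssymb,amsthm,booktabs,microtype}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\GG}{\mathbb G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\title{Exact Critical Risk for Locally Private Distribution Estimation\\ at Every Privacy Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

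\begin{document}
\maketitle

\begin{abstract}
We find the minimax risk of locally private distribution estimation at critical query smoothness up to a factor $1+o(1)$. For test functions in $B^d_{2,q}$, densities in a periodic Sobolev ball of smoothness $\beta>0$, and $0<\varepsilon\le1$, Liu, Chang and Hu determined the order of the expected loss. We show that it is asymptotic to
\[
\frac{4^d-2^d}{\sqrt n\,\sinh(\varepsilon/2)}
\left(\frac{\log_2(n\varepsilon^2)}{2\beta+2d}\right)^{3/2-1/q}.
\]
One noninteractive procedure with density output attains this value for every $q$, and no blackboard protocol does better. For unrestricted estimates, a single variational formula gives the exact asymptotic risk for all $0<\varepsilon<\infty$, all moments, and all test spaces $B^d_{p',q}$. When $p'=1$ the privacy term gains the square root of a logarithm, and we obtain the constant on a H\"older subclass. When $p'>1$, privacy is asymptotically free if and only if $\varepsilon-(3-2/q)\log\log n\to\infty$.
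\end{abstract}

\section{Introduction}

In locally private distribution estimation, $n$ users each randomize one observation with budget $\varepsilon$, and the reports must answer a whole class of expectation queries. The problem is critical when the smoothness of the queries equals the dimension $d$. \citet{Albert} located this case and bounded its risk within a power of a logarithm. \citet{LCH} found the correct power: for the integral probability metric (IPM) $d_q$ generated by $B^d_{2,q}$ and for $\varepsilon\le1$, the risk has order $(n\varepsilon^2)^{-1/2}\log^{3/2-1/q}(n\varepsilon^2)$. Their theorem leaves open the leading constant, budgets above one, and integrability indices other than two. This paper treats all three.

Put $N=4n\sinh^2(\varepsilon/2)$, which is comparable to $n\varepsilon^2$ for $\varepsilon\le1$. In exactly the setting of \citet{LCH}, we prove
\begin{equation}\label{eq:headline}
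\inf_{Q,\widehat P}\sup_{f\in\cF_\beta(R)}\E_f\, d_q(\widehat P,P_f)^m
\sim\left[\frac{4^d-2^d}{\sqrt n\,\sinh(\varepsilon/2)}
\left(\frac{\log_2N}{2\beta+2d}\right)^{3/2-1/q}\right]^m
\end{equation}
for all $1\le q\le\infty$ and $m\ge1$. The formula stays valid until $\varepsilon$ comes within a bounded distance of $(3-2/q)\log\log n$. In that window, sampling error and privacy error are comparable, and a mechanism must trade one against the other. Theorem~\ref{thm:main} solves this tradeoff. It also covers the other critical Besov losses, as listed in Table~\ref{tab:comparison}.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Tests and budget & \citet{LCH} & \textbf{This work}\\
\midrule
$B^d_{2,q}$, $\varepsilon\le1$ & order $N^{-1/2}(\log N)^{3/2-1/q}$ & exact constant, with density output\\
$B^d_{p',q}$, $p'>1$, any $\varepsilon$ & only the case above & $n^{-1/2}+N^{-1/2}(\log N)^{3/2-1/q}$\\
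$B^d_{1,q}$, any $\varepsilon$ & not treated & $n^{-1/2}+N^{-1/2}(\log N)^{2-1/q}$\\
\bottomrule
\end{tabular}
\caption{Expected minimax loss over a Sobolev ball. The last two rows show orders. Theorem~\ref{thm:main} gives their exact asymptotics, on a H\"older subclass in the last row.}
\label{tab:comparison}
\end{table}

An exact upper bound must meet two requirements at once. To use the whole budget, the likelihood of a report must essentially take two values with ratio $e^\varepsilon$. To fit the loss, it must have a prescribed power spectrum. Rounding a random field to two values would distort its spectrum. We instead randomize an iteration that \citet{NO} used to build indicator functions with small spectrum. The iteration spreads energy over several resolutions, which costs nothing at criticality because all resolutions are equally valuable. For the lower bound we use a Gaussian prior, as in \citet{Pinsker}, and compare the posterior with a Gaussian law, transcript by transcript.

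On a finite alphabet, exact constants are attained by subset selection \citep{WangSS,YeBarg}. Our release is a continuous relative of that mechanism. Its localized form also draws on wave mechanisms \citep{LiSW} and on the blanket decomposition of \citet{Balle}. Choosing a mechanism from a pilot sample is the approach of \citet{Steinberger} to parametric efficiency. Rates for strong losses over Besov classes are due to \citet{Butucea}. The product structure of blackboard transcripts, which our lower bound needs, is used by \citet{BCO} and \citet{LCH}; the view of criticality as one information budget shared among resolutions comes from the latter paper.

Section~\ref{sec:model} fixes the model and Section~\ref{sec:results} states the results. Sections~\ref{sec:release} and~\ref{sec:lower} present the release and outline the lower bound. Section~\ref{sec:cdf} gives an application to distribution functions. The appendices contain the full proofs.

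\section{Model and critical Besov losses}\label{sec:model}

User $i$ holds $X_i$, where $X_1,\dots,X_n$ are independent with density $f$ on the torus $\T^d$. We use the class $\mathcal Q_\varepsilon^{\rm BB}(n)$ of \citet[Section~2]{LCH}. A protocol consists of a bounded number of public messages in standard Borel spaces. Each message is drawn from a kernel that depends on the speaker's observation and on the public history. The history also determines the next speaker, and users may return. The law of the whole transcript $\mathsf Z$, public randomness included, must change by at most a factor $e^\varepsilon$ when one observation is changed. Write
\[
\lambda=4\sinh^2(\varepsilon/2)=e^{-\varepsilon}(e^\varepsilon-1)^2,\qquad N=n\lambda .
\]
All limits are taken as $\min(n,N)\to\infty$, with $\varepsilon\in(0,\infty)$ free to vary with $n$ and the other parameters fixed.

Let $e_k(x)=e^{2\pi ik\cdot x}$, and let $|k|$ be the maximum norm. For $\beta>0$ and $R>1$, the class $\cF_\beta(R)$ consists of the densities with
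\[
\|f\|_{H^\beta}^2=\sum_k(1+4\pi^2|k|_2^2)^\beta|\hat f(k)|^2\le R^2.
\]

A leading constant depends on the choice among equivalent norms, so we keep that choice general. A \emph{profile} is an even, bounded, Riemann integrable function $\varphi\ge0$ on $\R^d$, with positive integral and support in $\{2^{-c_0}\le|\xi|\le2^{c_0}\}$ for some integer $c_0$. For $1\le p,q\le\infty$, let $r=q'$ be the conjugate index and set
\[
T_\ell u=2^{-d\ell}\sum_k\varphi(2^{-\ell}k)\hat u(k)e_k,\qquad
\|u\|=\big\|(\|T_\ell u\|_p)_{\ell\ge0}\big\|_{\ell_r}.
\]
For a smooth Littlewood--Paley profile, this is the $B^{-d}_{p,r}$ norm on mean-zero distributions, which is equivalent to the IPM of $B^d_{p',q}$. For the \emph{sharp profile} $\varphi=\one\{1\le|\xi|<2\}$ and $p=2$, it equals the metric $d_q$ of \citet[Section~2]{LCH}.

When $p<\infty$, put $\cF=\cF_\beta(R)$. When $p=\infty$, let $\cF$ consist of the $f\in\cF_\beta(R)$ with $\|T_\ell f\|_\infty\le R2^{-(\beta+d)\ell}$ for all $\ell$. For a smooth profile this is a H\"older--Zygmund condition of order $\beta$. In both cases $\cF$ is convex and compact in $L^2$. For $1\le m<\infty$, define
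\[
\mathcal R_{n,\varepsilon}=\inf_{Q\in\mathcal Q_\varepsilon^{\rm BB}(n),\,f^*}\ \sup_{f\in\cF}\E_f\|f^*-f\|^m .
\]
Here $f^*$ is any real formal Fourier series with coefficients measurable in $\mathsf Z$. This includes all probability measures. We call $f^*$ \emph{proper} if it takes values in $\cF$. The risk without privacy is $\mathcal R_{n,\infty}$.

\section{Exact minimax risk at critical smoothness}\label{sec:results}

The profile enters the privacy error through one number,
\[
A=\int_{1\le|\xi|<2}\omega(\xi)\,d\xi,\qquad
\omega(\xi)=\Big(\sum_{\ell\in\mathbb Z}4^{-d\ell}\varphi(2^{-\ell}\xi)^2\Big)^{1/2}.
\]
The sharp profile has $A=4^d-2^d$. With $Z$ standard normal, let $\gamma_\ell=(\E|Z|^p)^{1/p}$ if $p<\infty$, and $\gamma_\ell=\sqrt{2d(\ell+1)\log2}$ if $p=\infty$. Set
\[
K=\Big\lceil\frac{\log_2N}{2\beta+2d}\Big\rceil,\qquad
\frac1s=\frac12+\frac1r,\qquad
\psi=\frac A{\sqrt N}\Big(\sum_{\ell<K}\gamma_\ell^s\Big)^{1/s},\qquad
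\tau=\sqrt n\,\psi .
\]
Then $\psi\asymp K^\nu/\sqrt N$, where $\nu=3/2-1/q$ for $p<\infty$ and $\nu=2-1/q$ for $p=\infty$. The number $\tau$ compares privacy error with sampling error.

For a density $F$, let $\GG_F$ be the $F$-Brownian bridge. This is the centered Gaussian series with $\Var\ip{\GG_F}{h}=\Var_Fh$ for real trigonometric polynomials $h$. Write $|\cdot|_r$ for the $\ell_r$ norm on $\R^2$, and define
\begin{equation}\label{eq:Phi}
\Phi(\tau,f)=\inf_{\alpha,g}\ \E\left|\left(\frac{\|\GG_{\alpha f+(1-\alpha)g}\|}{\alpha},\
\tau\bigg\|\sqrt{\frac1\alpha+\frac{f}{(1-\alpha)g}}\,\bigg\|_p\right)\right|_r^m,\qquad
\Phi(\tau)=\sup_{f\in\cF}\Phi(\tau,f).
\end{equation}
The infimum runs over $0<\alpha<1$ and densities $g$, with $0/0=0$. Informally, a report points to the user's location with probability $\alpha$, and otherwise to a decoy drawn from $g$. Finally, put $\Phi_0=\sup_{f\in\cF}\E\|\GG_f\|^m$.

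\begin{theorem}[Exact critical risk]\label{thm:main}
Fix $d\ge1$, $\beta>0$, $R>1$, a profile, $1\le p,q\le\infty$, and $1\le m<\infty$. As $\min(n,N)\to\infty$, uniformly in $0<\varepsilon<\infty$,
\[
\mathcal R_{n,\varepsilon}=(1+o(1))\,n^{-m/2}\,\Phi(\tau).
\]
The risk is attained in two rounds, with each user speaking once. It is attained without interaction if $\tau\to\infty$ or $\tau\to0$.
\end{theorem}

Outside a window of bounded width in $\varepsilon$, the variational problem simplifies.

\begin{corollary}[The transition]\label{cor:regimes}
In the setting of Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}
\item[(i)] If $\varepsilon-2\nu\log\log n\to-\infty$, then $\mathcal R_{n,\varepsilon}\sim(2\psi)^m$.
\item[(ii)] We have $\mathcal R_{n,\infty}\sim n^{-m/2}\Phi_0$, and $\mathcal R_{n,\varepsilon}\sim\mathcal R_{n,\infty}$ if and only if $\varepsilon-2\nu\log\log n\to+\infty$.
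\item[(iii)] For all budgets, $\mathcal R_{n,\varepsilon}^{1/m}\asymp n^{-1/2}+N^{-1/2}(\log N)^\nu$. This order is also the minimax order over the whole ball $\cF_\beta(R)$ when $p=\infty$, and proper estimates attain it.
\end{enumerate}
\end{corollary}

Replacing an estimate by a nearest point of $\cF$ at most doubles its loss, and costs nothing if $p=q=2$. For the metrics $d_q$, we can avoid the factor two for every $q$.

\begin{theorem}[Density output]\label{thm:proper}
Take the sharp profile and $p=2$, and suppose that $\varepsilon-(3-2/q)\log\log n\to-\infty$. A noninteractive protocol with a proper estimate has maximal risk $(1+o(1))(2\psi)^m$. Hence \eqref{eq:headline} holds with the infimum over probability measures. For $0<\varepsilon\le1$, neither the protocol nor the estimate depends on $q$.
\end{theorem}

For squared Sobolev loss, the whole transition is explicit.

\begin{corollary}[Sobolev loss]\label{cor:sobolev}
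Let $p=q=m=2$ and $V=\sum_k\sum_{\ell\ge0}4^{-d\ell}\varphi(2^{-\ell}k)^2$. Uniformly in $0<\varepsilon<\infty$,
\[
\mathcal R_{n,\varepsilon}\sim\min_{0<\alpha<1}\left\{\frac V{n\alpha^2}+\frac{A^2K^2}{N\alpha(1-\alpha)}\right\}.
\]
A noninteractive protocol with a proper estimate attains this risk.
\end{corollary}

Fine resolutions favor $\alpha=1/2$, while coarse resolutions favor $\alpha=1$. Inside the window, the risk therefore exceeds the sum of the two separate optima by a constant factor. Appendix~\ref{app:prelim} derives both corollaries from Theorem~\ref{thm:main}.

\section{A release with a prescribed spectrum}\label{sec:release}

Assume that $\tau$ is bounded away from zero; larger budgets are handled by using only part of the budget. Fix a small $\eta>0$, and put
\[
K_-=\lceil K^{1/6}\rceil,\qquad K_+=\lceil(1+\eta)K\rceil,\qquad J=\lceil(\log K)^2\rceil .
\]
The function $\omega$ is Riemann integrable on annuli and satisfies $\omega(2\xi)=2^{-d}\omega(\xi)$. It therefore has an even, positive, continuous majorant $\widetilde\omega$ with the same scaling and with $\widetilde A:=\int_{1\le|\xi|<2}\widetilde\omega\le(1+\eta)A$. Put $\varpi(\xi)=\widetilde\omega(\xi)(1-|\log_2|\xi||)_+$. Let $\zeta_\ell\propto\gamma_\ell^s$ be a probability on the integers in $[K_-/2,(1+2\eta)K]$.

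A \emph{cascade started at} $t\in(0,1)$ is the following random function $M=M_J$. Draw $\ell_0$ from $\zeta$ and set $\ell_j=\ell_0+jJ$. Independently for $j=1,\dots,J$, draw $k_j\in\mathbb Z^d$ with probability proportional to $\varpi(2^{-\ell_j}k_j)$, and draw a uniform phase $U_j$. Set
\begin{equation}\label{eq:cascade}
M_0=t,\qquad M_j(x)=M_{j-1}(x)+M_{j-1}(x)\big(1-M_{j-1}(x)\big)\cos(2\pi k_j\cdot x+U_j).
\end{equation}
With deterministic frequencies and no phases, this is the recursion of \citet{NO}. It drives the values toward $\{0,1\}$. The random frequencies make the spectrum $S_t(k)=\E|\hat M(k)|^2$ asymptotically proportional to $\zeta_\ell\widetilde\omega(k)$ at $|k|\asymp2^\ell$.

A \emph{design} consists of a number $\alpha\in(0,1)$, a positive continuous density $g$, a centered cube $I$ of volume $v$, and a real trigonometric polynomial $\chi$ with $\int_I\chi=v$. Given a design, the release has three steps.
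\begin{enumerate}
\item Define a reference law by drawing $Y$ from $g$ and then a cascade $M$ started at
\[
t(Y)=\frac{\alpha}{(1-\alpha)(e^\varepsilon-1)\,v\,g(Y)} .
\]
\item A user holding $x$ publishes a pair $(Y,M)$ whose density relative to the reference law is
\begin{equation}\label{eq:kernel}
L_x=(1-\alpha)\big[1+(e^\varepsilon-1)\one_I(x-Y)M(x)\big].
\end{equation}
\item The report is decoded as
\begin{equation}\label{eq:decoder}
W(x)=\frac{t(Y)}\alpha\,\chi(x-Y)\sum_{2^{K_--1}\le|k|\le2^{K_++1}}\frac{\hat M(k)}{S_{t(Y)}(k)}e_k(x).
\end{equation}
\end{enumerate}
Since $M(x)$ has conditional mean $t(Y)$, the reference mean of $L_x$ is one. Since $0\le M\le1$, the release is $\varepsilon$-private.

When $\tau\to\infty$ we use the \emph{global design}: $I=\T^d$, $g=\chi=1$, and $\alpha=(1-e^{-\varepsilon})/2$, so that $t=1/(e^\varepsilon+1)$. When $\tau$ is bounded we use a \emph{local design}, meaning one that does not depend on $n$ or $\varepsilon$. In that case $\varepsilon\to\infty$, so eventually $t(Y)\le1/2$.

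The average of \eqref{eq:decoder} estimates the frequencies $2^{K_-}\le|k|<2^{K_+}$. An auxiliary group of $\lfloor\eta n\rfloor$ users supplies the other frequencies by unary encoding. Under a local design, the points $Y_i$ are also used to improve the lowest frequencies. Appendix~\ref{app:upper} gives the details, and Appendix~\ref{app:proper} turns the estimate into a density.

\section{The lower bound for interactive protocols}\label{sec:lower}

For each blackboard transcript, the likelihood of $f_0+\theta$ relative to $f_0$ is a product $\prod_i(1+\ip\theta{\rho_i})$. Each function $\rho_i$ varies by at most a factor $e^\varepsilon$. When $\theta$ is uniformly small, the negative log likelihood is convex, with Hessian at most $(1+o(1))\sum_i\rho_i\otimes\rho_i$. Under a wide Gaussian prior, the posterior is then essentially at least as dispersed, in convex order, as a Gaussian law with this precision added to that of the prior. Appendix~\ref{app:posterior} proves this. The comparison retains the Gaussian constants $\gamma_\ell$, which a variance inequality alone would not give.

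What remains is a deterministic problem about the functions $\rho_i$. At $f_0=1$ we have $\|\rho_i-1\|_2^2\le\lambda/4$, and sharing this amount among $K$ levels leads to $2\psi$. Inside the window we use a finer description. Put $\alpha_i=1-\inf\rho_i$. User $i$ supplies information proportional to $\alpha_i^2$ at a coarse frequency, and at most $e^\varepsilon\alpha_i(1-\alpha_i)$ in total over the fine frequencies. Tracking where in space this information lies produces the pair $(\alpha,g)$ in \eqref{eq:Phi}. Appendix~\ref{app:lower} carries this out.

\section{Distribution functions}\label{sec:cdf}

\citet{LCH} show that the integrated squared error for $F_f(x)=\int_0^xf$ has order $(\log N)^2/N$ over positive H\"older classes. Over periodic Sobolev balls we obtain the constant.

\begin{corollary}
Let $d=1$ and $e^\varepsilon=o((\log n)^2)$. Then
\[
\inf_{Q\in\mathcal Q_\varepsilon^{\rm BB}(n),\,F^*}\ \sup_{f\in\cF_\beta(R)}\E_f\|F^*-F_f\|_2^2\sim\frac{(\log N)^2}{\pi^2(\beta+1)^2N}.
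\]
\end{corollary}

\begin{proof}
The function $F_f(x)-x$ has mean $1/2-\E_fX$ and Fourier coefficients $\hat f(k)/(2\pi ik)$ for $k\ne0$. The nonzero frequencies give our loss with $p=q=m=2$ and $\varphi(\xi)=(2\pi|\xi|)^{-1}\one\{1\le|\xi|<2\}$, for which $A=(\log2)/\pi$. Apply Corollary~\ref{cor:regimes}(i). A slowly vanishing fraction of the users can estimate the mean by randomized response with squared error $o(\psi^2)$.
\end{proof}

\section{Discussion}

At criticality, the leading privacy error is the product of three factors: the channel term $1/(\sqrt n\sinh(\varepsilon/2))$, the constant $A$ of the norm, and a power of the number of resolutions. The radius $R$ enters only when sampling error matters.

Some questions remain open. For $p=\infty$ on the whole Sobolev ball, we have determined only the order. Outside Theorem~\ref{thm:proper} and the case $p=q=2$, the constant for proper estimates is known only within a factor $2^m$. We have not shown that the second round is ever necessary. Our procedures also use $\beta$, and the proofs give no useful finite-sample control of the $o(1)$ terms.

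\appendix

\section{Preliminaries and the variational formula}\label{app:prelim}

We use four standard facts. First, Bernstein's inequality for derivatives bounds the supremum of a real trigonometric polynomial of degree $D$ by $1+\delta$ times its maximum modulus on a grid of $O((D/\delta)^d)$ points. Second, Plancherel, Cauchy--Schwarz and interpolation give
\begin{equation}\label{eq:operator}
\|T_\ell u\|_p\lesssim2^{-d\ell/2-d\ell/\max(p,2)}\|u\|_2 .
\end{equation}
Third, for a centered Gaussian vector and an even convex function, neither a shift nor an increase of the covariance can reduce the expectation. Fourth, rescaling each dyadic shell gives, with $0/0=0$,
\begin{equation}\label{eq:fold}
\int_{\R^d}\varphi^2/\omega=A,\qquad\text{and hence}\qquad\int_{\R^d}\varphi^2/\widetilde\omega\le\widetilde A .
\end{equation}

\begin{lemma}\label{lem:Phi}
We have $0<\Phi_0<\infty$. The function $\Phi$ is continuous on $(0,\infty)$, and for $\tau>0$ and $0<\alpha<1$,
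\[
\Phi(\tau)>\Phi_0,\qquad 2\tau\le\Phi(\tau)^{1/m}\le\frac{\Phi_0^{1/m}}\alpha+\frac\tau{\sqrt{\alpha(1-\alpha)}} .
\]
In particular, $\Phi(\tau)\to\Phi_0$ as $\tau\to0$, and $\Phi(\tau)\sim(2\tau)^m$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
The kernel $h$ of $T_\ell$ has $\|h\|_\infty\lesssim1$ and $\|h\|_2\lesssim2^{-d\ell/2}$. Thus $\Var T_\ell\GG_f(x)\le R\|h^2\|_2\lesssim2^{-d\ell/2}$. By the grid bound, the $L^m$ norms of $\|T_\ell\GG_f\|_\infty$ are $O(\sqrt{\ell+1}\,2^{-d\ell/4})$, so $\Phi_0<\infty$. Taking $f=1$ shows that $\Phi_0>0$.

Continuity follows from $\Phi(\tau)\le\Phi(c\tau)\le c^m\Phi(\tau)$ for $c\ge1$. For the upper bound take $g=f$. For the bound $2\tau$ take $f=1$. The square root in \eqref{eq:Phi} is convex in $g$, so its integral is at least $(\alpha(1-\alpha))^{-1/2}\ge2$.

Finally, $\Var_{\alpha f+(1-\alpha)g}\ge\alpha\Var_f$, and H\"older's inequality gives $\int\sqrt{f/g}\ge(\int f^{1/3})^{3/2}\ge R^{-2}$. The expectation in \eqref{eq:Phi} is therefore at least
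\[
\max\big\{\alpha^{-m/2}\E\|\GG_f\|^m,\ (\tau R^{-2})^m(1-\alpha)^{-m/2}\big\}.
\]
The second term exceeds $2\Phi_0$ unless $\alpha$ is bounded away from one. Hence $\Phi(\tau)>\Phi_0$.
\end{proof}

By Lemma~\ref{lem:Phi}, it suffices to prove Theorem~\ref{thm:main} along sequences with $\tau\to\tau_0\in[0,\infty]$. We have $\tau^2\asymp(\log N)^{2\nu}/\lambda$. Considering the cases $\lambda\le1$, $1<\lambda\le n$ and $\lambda>n$ shows that
\begin{equation}\label{eq:threshold}
\tau\to0\iff\varepsilon-2\nu\log\log n\to+\infty,\qquad
\tau\to\infty\iff\varepsilon-2\nu\log\log n\to-\infty .
\end{equation}
Since $\nu\le2$, the condition $\tau_0>0$ implies
\begin{equation}\label{eq:moderate}
\lambda\le e^\varepsilon\lesssim K^4,\qquad n\gtrsim N/K^4 .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:regimes}]
Appendix~\ref{app:cases} shows that $\liminf n^{m/2}\mathcal R_{n,\infty}\ge\Phi_0$, and $\mathcal R_{n,\infty}\le\mathcal R_{n,\varepsilon}$ for all $\varepsilon$. The assertions about $\cF$ now follow from Theorem~\ref{thm:main}, Lemma~\ref{lem:Phi} and \eqref{eq:threshold}. For $p=\infty$ on $\cF_\beta(R)$, the lower bound follows by inclusion, and the upper bound is proved at the end of Appendix~\ref{app:aux}.
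\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sobolev}]
The expectation $\E\|\GG_F\|^2$ is the sum that defines $V$, with each term multiplied by $\Var_Fe_k\le1$. Taking $g=1$ thus gives $\Phi(\tau,f)\le V/\alpha^2+\tau^2/(\alpha(1-\alpha))$ for every $f$ and $\alpha$.

Conversely, take $f=1$ and any $(\alpha,g)$. Put $F=\alpha+(1-\alpha)g$ and $\tilde\alpha^2=\alpha^2\int1/F$, so that $\alpha^2\le\tilde\alpha^2<\alpha$. For $k\ne0$, Cauchy--Schwarz applied to $\int(e_k-\E_Fe_k)\overline{e_k}=1$ gives $\alpha^{-2}\Var_Fe_k\ge\tilde\alpha^{-2}$. By Jensen's inequality,
\[
\int\Big(\frac1\alpha+\frac1{(1-\alpha)g}\Big)=\int\frac1{\alpha-\alpha^2/F}\ge\frac1{\alpha-\tilde\alpha^2}\ge\frac1{\tilde\alpha(1-\tilde\alpha)} .
\]
This identifies $\Phi$. Appendix~\ref{app:assembly} shows that one round suffices, and Hilbert projection onto $\cF$ makes the estimate proper.
\end{proof}

\section{The upper bound}\label{app:upper}

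We assume \eqref{eq:moderate} unless stated otherwise. Constants in $\lesssim$ may depend on $\eta$ and on a local design, but those in $O(\eta)$ do not. All bounds are uniform in $f\in\cF$. At the end, $\eta$ tends to zero slowly by a diagonal argument. Minimizers of continuous criteria over compact sets are always selected measurably.

\subsection{The spectrum of the cascade}

Both kinds of design have $K^{-4}\lesssim t\le1/2$ for large $n$.

\begin{lemma}\label{lem:cascade}
The cascade is stationary, takes values in $[0,1]$, and has mean $t$. The polynomial $M-t$ has at most $N^{o(1)}$ frequencies, all with $|k|\ge2^{K_-/2}$. Uniformly for $K^{-4}\lesssim t\le1/2$ and for $|k|\asymp2^\ell$ in the range of \eqref{eq:decoder},
\[
S_t(k)=(1+o(1))\,t(1-t)\,\zeta_\ell\,\widetilde\omega(k)/\widetilde A .
\]
\end{lemma}

\begin{proof}
A translation only shifts the uniform phases, which gives stationarity. The recursion \eqref{eq:cascade} preserves $[0,1]$. For fixed $x$, the sequence $M_j(x)$ is a martingale whose law does not depend on the frequencies.

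Put $V_j=M_j(1-M_j)$. By induction, $M_j$ has degree at most $2^{\ell_j+2}$. The spectrum of the $j$th increment therefore lies within distance $2^{\ell_j-J+3}$ of $\pm k_j$, where $|k_j|\ge2^{\ell_j-1}$. Also, $M$ has degree at most $2^J$ in each of the $J$ cosines. It thus has at most $(2^{J+1}+1)^J=N^{o(1)}$ frequencies.

If $y=M_{j-1}(x)$ and $c$ is the $j$th cosine, then $V_j(x)=V_{j-1}(x)(1+(1-y)c)(1-yc)$. For every $y\in[0,1]$, the product of the last two factors is nonconstant and has mean at most one. By strict concavity and compactness, its square root has mean at most an absolute constant $\vartheta<1$. Hence $\E V_J\le\E\sqrt{V_J}\le\vartheta^J=o(t)$. The variances $E_j=\frac12\E V_{j-1}(x)^2$ of the increments therefore satisfy
\[
\sum_{j\le J}E_j=\Var M(x)=t(1-t)-\E V_J=(1+o(1))\,t(1-t).
\]

The increments are orthogonal. Averaging over $U_j$ and using the symmetry of $k_j$ gives, for $k\neq0$,
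\[
S_t(k)=\sum_{j\le J}\sum_{\ell_0}\zeta_{\ell_0}\sum_h\tfrac12\E\big[|\hat V_{j-1}(h)|^2\mid\ell_0\big]\,\Prob(k_j=k-h\mid\ell_0).
\]
We have $\sum_{i\in\mathbb Z}2^{-di}\varpi(2^{-i}\xi)=\widetilde\omega(\xi)$ and $\int\varpi=\widetilde A$. Only $|h|\le2^{\ell_j-J+3}$ contributes. By uniform continuity of $\varpi$, the last probability equals $2^{-d\ell_j}(\varpi(2^{-\ell_j}k)+o(1))/\widetilde A$, and it vanishes unless $\ell_j=\ell+O(1)$. In that case $\ell_0=\ell+O(J^2)$ lies in the support of $\zeta$, and $\zeta_{\ell_0}=(1+o(1))\zeta_\ell$ because $J^2=o(K_-)$. Summing over $h$ gives the factor $E_j$. Summing over $\ell_0$ and $j$ completes the proof, since $\widetilde\omega(k)\asymp2^{-d\ell}$.
\end{proof}

\subsection{Errors in the main band}

Let $\overline W$ average \eqref{eq:decoder} over $n'=(1-O(\eta))n$ users. Let $E$ be the part of $\overline W-f$ in the \emph{main band} $2^{K_-}\le|k|<2^{K_+}$. Put $f_I=f*\one_I/v$. For a local design, define
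\[
\Sigma_f(x)=\frac1v\int\chi(x-y)^2\Big(\frac1\alpha+\frac{f_I(y)}{(1-\alpha)g(y)}\Big)dy .
\]
For the global design, put $\Sigma_f=4$. In both cases $\Sigma_f\asymp1$.

\begin{lemma}\label{lem:band}
There is a random variable $\xi\ge0$, all of whose moments tend to zero, such that
\[
\|T_\ell E\|_p\le(1+\xi)\,\frac{\gamma_\ell\widetilde A\,\|\sqrt{\Sigma_f}\|_p}{\sqrt{n'\lambda\zeta_\ell}},\qquad K_--c_0\le\ell\le K_++c_0 .
\]
The other blocks vanish, and $\|E\|\le(1+\xi)(1+O(\eta))\,\psi\,\|\sqrt{\Sigma_f}\|_p$.
\end{lemma}

\begin{proof}
\emph{Mean.} Write $\E_0$ for the reference expectation. Given $Y$, distinct Fourier coefficients of $M$ are uncorrelated by stationarity. Hence $\E_0[\hat M(k)M(x)\mid Y]=S_{t(Y)}(k)e_{-k}(x)$ for $k\ne0$. For $k$ in the main band, \eqref{eq:kernel} and \eqref{eq:decoder} give
\[
\E_0[\hat W(k)L_x]=e_{-k}(x)\,\frac1v\int\one_I(x-y)\chi(x-y)\,dy=e_{-k}(x).
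\]
Thus $E$ is centered.

\emph{Variance.} Under $f$, the density of a report relative to the reference law is
\[
\int L_xf(x)\,dx=1-\alpha+\alpha\frac{f_I(Y)}{g(Y)}+(1-\alpha)(e^\varepsilon-1)\ip{M-t(Y)}{\one_{Y+I}f}.
\]
Translation by $h$ changes $\one_{Y+I}f$ by $O(|h|^{\min(\beta,1/2)})$ in $L^1$. Its Fej\'er mean of degree below $2^{K_-/2}$ therefore approximates it within $O(2^{-cK_-})$ in $L^1$. That mean is orthogonal to $M-t(Y)$. By \eqref{eq:moderate}, the last term in the display is uniformly $o(1)$.

Let $T^\circ_\ell$ be $T_\ell$ restricted to the main band, with multiplier $\mu_\ell$. Writing $t=t(Y)$, we have
\[
\E_0\big[T^\circ_\ell W(x)^2\mid Y\big]=\frac{t^2}{\alpha^2}\sum_k\frac1{S_t(k)}\Big|\sum_h\mu_\ell(k+h)\hat\chi(h)e_h(x-Y)\Big|^2
\le\frac{t\,\big(\widetilde A^2\chi(x-Y)^2+o(1)\big)}{\alpha^2(1-t)\zeta_\ell}.
\]
The inequality uses Lemma~\ref{lem:cascade}, \eqref{eq:fold}, and the bound $\sum_k|\mu_\ell(k+h)-\mu_\ell(k)|^2=o(2^{-d\ell})$ for fixed $h$, which follows from Riemann integrability. Now multiply by the density of the report and integrate over $Y$. For a local design, use $(e^\varepsilon-1)(1-t)\sim\lambda$. For the global design, use the identity $t/(\alpha^2(1-t))=4/\lambda$. In both cases,
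\[
\E_f\,T_\ell^\circ W(x)^2\le(1+o(1))\,\sigma_\ell(x)^2,\qquad\sigma_\ell^2=\frac{\widetilde A^2\Sigma_f}{\lambda\zeta_\ell}.
\]
The same calculation gives $\E_f\ip{T_\ell^\circ W}{h}^2\lesssim2^{d\ell}\|T_\ell h\|_2^2/(\lambda\zeta_\ell)$. By the dual form of \eqref{eq:operator},
\[
\sigma_*^2:=\sup_{\|h\|_{p'}\le1}\E_f\ip{T_\ell^\circ W}{h}^2\lesssim2^{-2d\ell/\max(p,2)}\inf\sigma_\ell^2 .
\]
Finally, $|\hat M(k)|\le1$, $\zeta_\ell\gtrsim K^{-2}$, and $1/\alpha\lesssim1+\lambda^{-1/2}$. The frequency count in Lemma~\ref{lem:cascade} and \eqref{eq:moderate} give $\|T_\ell^\circ W\|_\infty\le B$ with $B=N^{o(1)}\inf\sigma_\ell$.

\emph{Concentration.} Note that $B/\sqrt{n'}\le N^{-1/2+o(1)}\inf\sigma_\ell$. Let $p<\infty$. The Lindeberg theorem at each $x$, with Bernstein's inequality for uniform integrability, gives
\[
\E\|T_\ell E\|_p\le(\E\|T_\ell E\|_p^p)^{1/p}\le(1+o(1))\gamma_\ell\|\sigma_\ell\|_p/\sqrt{n'} .
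\]
For fixed $\delta>0$, Talagrand's inequality \citep{Bousquet} gives, with probability at least $1-e^{-u}$,
\[
\|T_\ell E\|_p\le(1+\delta)\E\|T_\ell E\|_p+\sigma_*\sqrt{2u/n'}+C_\delta Bu/n' .
\]
For $p=\infty$, Bernstein's inequality on a grid gives, with the same probability,
\[
\|T_\ell E\|_\infty\le(1+\delta)\|\sigma_\ell\|_\infty\sqrt{(\gamma_\ell^2+2u+C_\delta)/n'}+C_\delta B(\ell+u)/n' .
\]
A union bound over the levels adds $O(\log K)$ to $u$. This is negligible in both cases, since $\ell\gtrsim K^{1/6}$. Integrating the tails and letting $\delta\to0$ proves the first claim. For the second, put $\Gamma_s=\sum\gamma_\ell^s$, summed over the support of $\zeta$. Then $\gamma_\ell/\sqrt{\zeta_\ell}=\Gamma_s^{1/2}\gamma_\ell^{s/r}$, and this sequence has $\ell_r$ norm at most $\Gamma_s^{1/s}$.
\end{proof}

\subsection{Frequencies outside the main band}\label{app:aux}

Let $P_j$ be the Fourier projection onto the shell $2^j\le|k|<2^{j+1}$. A user assigned to this shell takes a uniformly shifted public grid of cubes $Q$ with side $2^{-j-2}$. The user sends independent bits $B_Q$, with mean $1/2$ for the cube containing $X$ and mean $q_0=1/(1+e^\varepsilon)$ for the others. This is the $\varepsilon$-private unary encoding of \citet{WangOUE}.

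For real $w=P_jw$, let $\widetilde w$ be obtained by dividing $\hat w(k)$ by $\prod_i\operatorname{sinc}^2(\pi k_i2^{-j-2})\ge(2/\pi)^{2d}$. Let $\widetilde w_Q$ be its average on $Q$. The mean over the shift of $\widetilde w_{Q(x)}$ is $w(x)$, where $Q(x)$ is the cube containing $x$. Hence
\begin{equation}\label{eq:auxdec}
\sum_Q\widetilde w_Q\,\frac{B_Q-q_0}{1/2-q_0}
\end{equation}
is unbiased for $\ip fw$ and linear in $w$. Divide the auxiliary users among the shells $j<3K$, with $n_j\gtrsim n((j+1)^{-2}+K^{-1})$ users for shell $j$. Averaging \eqref{eq:auxdec} defines a polynomial $f^{\rm aux}$. Put
\[
\Delta_j=\min(j+1,\sqrt K)\sqrt{\frac{j+1}N}+\frac{2^{-dj/5}}{\sqrt n},\qquad
\Xi(h)=\max_{j<3K}\max_\ell\frac{\|T_\ell P_j(f^{\rm aux}-h)\|_\infty}{\Delta_j}.
\]

\begin{lemma}\label{lem:aux}
Let $w=P_jw$ with $\|w\|_2\le2^{-dj/2}$, and let $u\ge1$. With probability at least $1-4e^{-u}$, the average of \eqref{eq:auxdec} over $n_j$ users has error at most
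\begin{equation}\label{eq:auxtail}
C\sqrt{u(\lambda^{-1}+2^{-dj/2})/n_j}+Cu(1+\lambda^{-1/2})/n_j .
\end{equation}
Consequently every moment of $\Xi=\Xi(f)$ is bounded.
\end{lemma}

\begin{proof}
We have $\sum_Q\widetilde w_Q^2\lesssim1$ and $(1/2-q_0)^{-2}=4+16/\lambda$. Couple the bits with independent Bernoulli$(q_0)$ variables $B^0_Q$ that agree with them off $Q(X)$. Replace $B_Q$ by $B^0_Q$ in \eqref{eq:auxdec}. Given the shift, this is a sum of independent centered terms with variances $4\widetilde w_Q^2/\lambda$. The remainder is $\widetilde w_{Q(X)}(B_{Q(X)}-B^0_{Q(X)})/(1/2-q_0)$. Its second moment is $O((1+\lambda^{-1})2^{-dj/2})$, because $\int_Qf\le R|Q|^{1/2}$. Bernstein's inequality for each part proves \eqref{eq:auxtail}.

The kernel of $T_\ell P_j$ has $L^2$ norm $O(2^{-dj/2})$ and vanishes unless $|\ell-j|\le c_0+1$. With $u=(j+1)u'$, the bound \eqref{eq:auxtail} is $O(u'\Delta_j)$ by \eqref{eq:moderate}. A union bound over $O(2^{dj})$ grid points and over $j$ gives an exponential tail for $\Xi$.
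\end{proof}

Let $\check f$ minimize $\Xi(\cdot)$ over $\cF$. For $\ell\le2K$ we have $\|T_\ell(\check f-f)\|_\infty\lesssim\Xi\Delta_\ell\lesssim\Xi K^2/\sqrt N$. For every $\ell$, the Sobolev constraint gives
\[
\|T_\ell(\check f-f)\|_2\lesssim2^{-(\beta+d)\ell},\qquad\|T_\ell(\check f-f)\|_\infty\lesssim2^{-(\beta+d)\ell/2},
\]
and the last bound is $O(N^{-1/2})$ for $\ell>2K$. Interpolate between $L^2$ and $L^\infty$ if $2<p<\infty$, and use the definition of $\cF$ if $p=\infty$. For some $c>0$ and all $\ell\ge K$, this gives
\[
\|T_\ell(\check f-f)\|_p\lesssim(1+\Xi)K^2N^{-1/2}2^{-c(\ell-K)} .
\]
The cutoff to $|k|\ge2^{K_+}$ has norm $O(K^d)$ on every $L^p$. Hence
\begin{equation}\label{eq:tail}
\Big\|\sum_{j\ge K_+}P_j(\check f-f)\Big\|\le(1+\Xi)\,o(N^{-1/2}).
\end{equation}

The bounds in supremum norm also hold with $\cF_\beta(R)$ in place of $\cF$. For $p=\infty$ they give $\|\check f-f\|\lesssim(1+\Xi)(K^{1+1/r}N^{-1/2}+n^{-1/2})$. If $\tau\to0$, first lower the budget until $\tau\asymp1$. This is the upper bound needed in Corollary~\ref{cor:regimes}(iii).

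\subsection{Completion of the upper bound}\label{app:assembly}

Let $\widetilde f$ have mass one and take its other coefficients from $f^{\rm aux}$ below the main band, from $\overline W$ inside it, and from $\check f$ above it. The error below the band has norm at most a constant times
\begin{equation}\label{eq:lowsum}
\Xi\sum_{j<K_-}\Delta_j\lesssim\Xi\big(K^{5/12}N^{-1/2}+n^{-1/2}\big).
\end{equation}

\paragraph{The case $\tau\to\infty$.}
Use the global design. Since $\psi\gtrsim\sqrt{K/N}$, both \eqref{eq:tail} and \eqref{eq:lowsum} are $o(\psi)$ in $L^m$. Lemma~\ref{lem:band} gives $(\E\|\widetilde f-f\|^m)^{1/m}\le(2+O(\eta))\psi$.

\paragraph{The case $\tau\to\tau_0\in(0,\infty)$.}
Under a local design, the $Y_i$ have density $F^I=\alpha f_I+(1-\alpha)g$. Let $P^Y$ be their empirical measure, and let $\mathsf F_L$ be the Fej\'er kernel of a fixed order $L$. Use the estimate
\[
f^*=\widetilde f+\mathsf F_L*\Big(\frac{P^Y-(1-\alpha)g}\alpha-\widetilde f_I\Big).
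\]
Its error below the main band has two parts. One is $\mathsf F_L*(P^Y-F^I)/\alpha$. The other is the image of the auxiliary error under $u\mapsto u-\mathsf F_L*u_I$. This operator has norm at most two on $L^\infty$. On each fixed shell, its norm tends to zero as $L\to\infty$ and $I$ shrinks. Since $\sum_j2^{-dj/5}<\infty$, we can fix $L$ and an upper limit on the size of $I$ so that this part has $L^m$ norm at most $(\eta+o(1))n^{-1/2}$.

The first part obeys a finite-dimensional central limit theorem with bounded summands, so its moments converge uniformly in $f$. It also occupies different levels from $E$. Lemma~\ref{lem:band} and \eqref{eq:tail} now give
\begin{gather}
\sqrt n\,(\E_f\|f^*-f\|^m)^{1/m}\le(1+O(\eta))\Psi(f)^{1/m}+\eta+o(1),\label{eq:designrisk}\\
\Psi(f)=\E\big|\big(\alpha^{-1}\|\mathsf F_L*\GG_{F^I}\|,\ \tau_0\|\sqrt{\Sigma_f}\|_p\big)\big|_r^m.\notag
\end{gather}

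We claim that, for each $f$, the infimum of $\Psi(f)$ over these designs is at most $\Phi(\tau_0,f)$. Start from any pair $(\alpha,g)$ in \eqref{eq:Phi} and a small $\delta>0$.
\begin{enumerate}
\item Replace $\alpha$ by $(1-\delta)\alpha$, and replace $(1-\alpha)g$ by $(1-\alpha)g+\delta\alpha f$. This preserves $F=\alpha f+(1-\alpha)g$ and makes $f/g$ bounded. It increases each entry in \eqref{eq:Phi} by at most the factor $(1-\delta)^{-1}$.
\item Give the design the positive continuous density $g'=(1-\delta)g_I+\delta$. Then $f_I/g'\le\|f/g\|_\infty/(1-\delta)$. As $I$ shrinks, this ratio converges almost everywhere to a limit that is at most $f/((1-\delta)g)$. Also $\limsup\|F^I-F\|_1\le2\delta$.
\item For each $I$, let $\chi$ approach $\one_I$ in $L^2$. Then $\Sigma_f$ converges uniformly to the average of $1/\alpha+f_I/((1-\alpha)g')$ over translates of $I$.
\end{enumerate}
These averages converge in $L^1$ as $I$ shrinks. Use bounded convergence for $p<\infty$ and the uniform bound in step~2 for $p=\infty$. The law of $\mathsf F_L*\GG_F$ is continuous in $F\in L^1$, and $\|\mathsf F_L*\GG_F\|\le\|\GG_F\|$. Letting $\delta\to0$ proves the claim.

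For each design, $\Psi$ is continuous on the compact set $\cF$. There is therefore a finite list of designs such that $\min\Psi(f)\le\Phi(\tau_0)+\eta$ for all $f\in\cF$. Run the auxiliary release in a first round. Projecting a slowly growing partial sum of $f^{\rm aux}$ onto $\cF$ gives a pilot estimate that is uniformly consistent in $L^2$. In the second round, use the listed design that minimizes $\Psi$ at the pilot. The auxiliary error bounds hold for all listed designs at once, and the other bounds hold conditionally on the first round. By uniform continuity, \eqref{eq:designrisk} holds with $\Psi(f)$ replaced by $\Phi(\tau_0)+\eta$.

If $p=q=m=2$, any design with $g=1$ has
\[
\Psi(f)\le\frac V{\alpha^2}+\frac{\|\chi\|_2^2}{v}\,\frac{\tau_0^2}{\alpha(1-\alpha)}\qquad\text{for all }f .
\]
Since $\|\chi\|_2^2/v$ can be made close to one, no pilot is needed.

\paragraph{The case $\tau\to0$.}
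Fix a design with $g=1$, with $\alpha$ near one, and with $I$ small. By compactness, $F^I$ is close to $f$ in $L^1$ uniformly on $\cF$. Thus $\sup_\cF\Psi\le\Phi_0+\eta$ when $\tau_0$ is replaced by a small enough $\tau_1>0$. A budget $\varepsilon'=2\nu\log\log n+c$, with suitable $c$, has limit $\tau_1$. By \eqref{eq:threshold}, eventually $\varepsilon'\le\varepsilon$. Apply \eqref{eq:designrisk} with budget $\varepsilon'$. This uses one round, and it completes the upper bound in Theorem~\ref{thm:main}.

\section{Density output without loss in the constant}\label{app:proper}

We prove Theorem~\ref{thm:proper}. Write $\ip uh_\ell=\ip{T_\ell u}{T_\ell h}$ and $|u|_\ell=\|T_\ell u\|_2$. Put $\mathcal L=\{K_-,\dots,K_+-1\}$ and $\sigma=2A\sqrt{K/N}$, so that $2\psi=K^{1/r}\sigma$. Let $\widetilde f$ come from the global design, which does not depend on $q$. By Lemma~\ref{lem:band},
\begin{equation}\label{eq:good}
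\max_{\ell\in\mathcal L}|\widetilde f-f|_\ell\le(1+O(\eta))\sigma
\end{equation}
with probability tending to one. A Hilbert projection would control only the sum of the squared block errors. We add linear constraints until each block is controlled separately.

Let $\varrho=\min(\log K,\sqrt\tau)\to\infty$. For $\varepsilon\le1$ and large $N$, this is $\log K$ for every $q$. Define
\[
\mathsf D(h)=\max\Big\{\max_{\ell<K_-}\frac{|h-\widetilde f|_\ell}{\varrho\Delta_\ell},\ \max_{\ell\in\mathcal L}\frac{|h-\widetilde f|_\ell}{2\sigma}\Big\},\qquad
\mathcal C_0=\{h\in\cF:\mathsf D(h)\le1\}.
\]
Then $\mathsf D(f)$ has bounded moments, and $f\in\mathcal C_0$ with probability tending to one. Reserve $K^2$ batches of $\lfloor n/K^3\rfloor$ users. Each batch runs the release of Appendix~\ref{app:aux}, split evenly among the shells in $\mathcal L$. All these reports are sent at the outset.

At step $i=0,1,\dots$, let $f_i$ be a nearest point to $\widetilde f$ in the convex set $\mathcal C_i$, for the Hilbert seminorm $\|u\|_*^2=\sum_{\ell\in\mathcal L}|u|_\ell^2$. Use an unread batch to estimate
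\[
c_\ell=\ip{\widetilde f-f_i}{f-f_i}_\ell,\qquad\ell\in\mathcal L .
\]
If all estimates are at most $2\eta\sigma^2$, output $f_i$. Otherwise take the first $\ell$ with a larger estimate, and put
\[
\mathcal C_{i+1}=\{h\in\mathcal C_i:\ip{\widetilde f-f_i}{h-f_i}_\ell\ge\eta\sigma^2\}.
\]
If a set is empty or the batches run out, output a minimizer of $\mathsf D$ on $\cF$.

The unknown part of $c_\ell$ is $\ip fw$, where $w=P_\ell w$ is independent of the batch and $\|w\|_2\le2\sigma2^{-d\ell}$. By \eqref{eq:auxtail} and \eqref{eq:moderate}, its mean squared estimation error is $K^{O(1)}2^{-dK_-}\sigma^4$. Thus, with probability tending to one, all estimates are accurate within $\eta\sigma^2$, the bound \eqref{eq:good} holds, and $f\in\mathcal C_0$.

On this event every $\mathcal C_i$ contains $f$. Each new constraint forces $|f_{i+1}-f_i|_\ell\ge\eta\sigma/2$. The projection inequality then gives
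\[
\|\widetilde f-f_{i+1}\|_*^2\ge\|\widetilde f-f_i\|_*^2+\eta^2\sigma^2/4 .
\]
The left side is at most $4K_+\sigma^2$, so the procedure stops after $O(K/\eta^2)<K^2$ steps. At that point, for every $\ell\in\mathcal L$,
\[
|f_i-f|_\ell^2\le|\widetilde f-f|_\ell^2+2c_\ell\le(1+O(\eta))\sigma^2 .
\]
The lower levels contribute at most $2\varrho\sum_{\ell<K_-}\Delta_\ell=o(\psi)$, by \eqref{eq:lowsum}. The higher levels contribute $O(N^{-1/2})$, since both densities lie in $\cF$. The loss is therefore at most $(2+O(\eta))\psi$.

In every case the output has $\mathsf D\le\max(1,\mathsf D(f))$, so its loss is $O(\psi(1+\mathsf D(f)))$. The complement of the event thus contributes $o(\psi^m)$ to the risk. Letting $\eta\to0$ slowly proves the theorem; the matching lower bound is Corollary~\ref{cor:regimes}(i).

\section{Reduction to a Gaussian posterior}\label{app:posterior}

Suprema and infima of functions below are essential ones.

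\begin{lemma}\label{lem:factor}
Fix a protocol in $\mathcal Q^{\rm BB}_\varepsilon(n)$ and a positive density $f_0$. There are functions $\rho_i$, depending measurably on the transcript, such that almost surely
\begin{equation}\label{eq:rho}
\int\rho_if_0=1,\qquad0<\sup\rho_i\le e^\varepsilon\inf\rho_i .
\end{equation}
The likelihood of any density $f$ relative to $f_0$ is $\prod_i\ip f{\rho_i}$. Moreover,
\begin{equation}\label{eq:lln}
\E_f\int\Big(\frac1n\sum_i\frac{\rho_i}{\ip f{\rho_i}}-1\Big)^2f\le\frac{e^\varepsilon}n .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that the inputs are independent given the current history. If user $i$ speaks next, then $X_i$ and the new message are jointly independent of the other inputs, given that history. By induction, the inputs are independent given $\mathsf Z$.

Under $f_0$, privacy makes the posterior of $X_i$ absolutely continuous. Call its density $\rho_if_0$. For sets $S,S'$ of positive measure, privacy gives $\Prob(\mathsf Z\in\cdot\mid X_i\in S)\le e^\varepsilon\Prob(\mathsf Z\in\cdot\mid X_i\in S')$. So the $f_0$-averages of $\rho_i$ on any two dyadic cubes almost surely have ratio at most $e^\varepsilon$. Martingale convergence gives \eqref{eq:rho}. The likelihood is $\E_{f_0}[\prod_i(f/f_0)(X_i)\mid\mathsf Z]$, which factorizes as claimed.

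Under $f$, the posterior density of $X_i$ is $\rho_i^ff$, where $\rho_i^f=\rho_i/\ip f{\rho_i}\le e^\varepsilon$. Let $(h_a)$ be an orthonormal basis of the mean-zero functions in $L^2(f)$. For $i\ne j$, conditional independence gives
\[
\E_f\int(\rho_i^f-1)(\rho_j^f-1)f=\sum_a\E_f\,h_a(X_i)h_a(X_j)=0 .
\]
Each diagonal term is at most $e^\varepsilon$, which proves \eqref{eq:lln}.
\end{proof}

The next lemma is a counterpart of the inequality of \citet{Harge}. We prove it by the localization argument of \citet{EL}.

\begin{lemma}\label{lem:convex}
Let $X$ have density proportional to $e^{-U}$, where $U\in C^2$ and $H_0\preceq\nabla^2U\preceq H$ for constant positive definite matrices $H_0,H$. Let $G\sim\mathcal N(0,H^{-1})$. Then $\E\Upsilon(X)\ge\E\Upsilon(\E X+G)$ for every convex $\Upsilon$ of polynomial growth.
\end{lemma}

\begin{proof}
We may take $H=\mathrm{Id}$. Observe the process $tX+B_t$, with $B$ an independent Brownian motion. The conditional mean $a_t$ of $X$ converges to $X$. It satisfies the filtering equation $da_t=C_t\,dB'_t$, where $C_t$ is the conditional covariance and $B'$ is the innovation Brownian motion. The conditional potential has Hessian $\nabla^2U+t\,\mathrm{Id}$. The Cram\'er--Rao and Brascamp--Lieb inequalities give $(1+t)^{-1}\mathrm{Id}\preceq C_t\preceq(H_0+t\,\mathrm{Id})^{-1}$.

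The function $u(t,x)=\E\Upsilon(x+(1+t)^{-1/2}G)$ is smooth and convex in $x$. By It\^o's formula, the drift of $u(t,a_t)$ is $\frac12\tr[(C_t^2-(1+t)^{-2}\mathrm{Id})\nabla^2u]\ge0$. Take expectations and let $t\to\infty$.
\end{proof}

Fix $0<\eta<1$ and $f_1\in\cF$. Put $f_0=(1-\eta)f_1+\eta$ and $K_1=\lfloor(1-\eta)K\rfloor$. Let $\cV$ be the space of real mean-zero trigonometric polynomials of degree at most $2^{K_1+c_0}$, and define
\[
H_0(h)=NK^{-5}\sum_{k\ne0}|k|^{-d}|\hat h(k)|^2 .
\]
A Gaussian element has \emph{precision} $H$ if its density is proportional to $e^{-H/2}$.

\begin{proposition}\label{prop:gauss}
Assume \eqref{eq:moderate}. For any sequence of protocols and estimates, there are deterministic functions $\rho_1,\dots,\rho_n$, depending on $n$, that satisfy \eqref{eq:rho} and $\|n^{-1}\sum_i\rho_i-1\|_2\to0$, and for which
\[
\sup_{f\in\cF}\E_f\|f^*-f\|^m\ge(1-o(1))\,\E\|G\|^m .
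\]
Here $G$ is Gaussian on $\cV$ with precision $H(h)=H_0(h)+(1-\iota)^{-2}\sum_i\ip h{\rho_i}^2$, and $\iota=N^{-\eta/4}/\eta\to0$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the Gaussian law on $\cV$ with precision $H_0$, and put
\[
|h|_\bullet=\|h\|_{H^\beta}+\|h\|_\infty+\max_\ell2^{(\beta+d)\ell}\|T_\ell h\|_\infty,\qquad
\Theta=\{h\in\cV:|h|_\bullet\le N^{-\eta/4}\}.
\]
The coefficient at $k$ has variance $K^5|k|^d/N$. The grid bound gives
\[
\E_\Pi|\theta|_\bullet\le K^{O(1)}2^{(\beta+d)K_1}N^{-1/2}\le N^{-\eta/2+o(1)} .
\]
Hence $\Pi(\Theta/2)\to1$. Also $\Theta/2$ contains $\{H_0\le1\}$, because $\sup_{H_0(h)\le1}|h|_\bullet\le\sqrt{\pi/2}\,\E_\Pi|\theta|_\bullet$. Since $f_0\ge\eta$ and $f_0$ has slack in the other constraints, eventually $f_0+\Theta\subset\cF$. Give $f=f_0+\theta$ the prior $\Pi(\cdot\mid\Theta)$.

Take the functions $\rho_i$ of Lemma~\ref{lem:factor}. On $\Theta$ we have $|\ip\theta{\rho_i}|\le\iota$. Let $\Lambda$ equal $\log(1+x)$ on $[-\iota,\iota]$, and continue it on each side by its second-order Taylor polynomial. Define a probability measure on all of $\cV$ by
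\[
\mu(d\theta)\propto\exp\Big(\sum_i\Lambda(\ip\theta{\rho_i})\Big)\Pi(d\theta).
\]
Its potential has Hessian between $H_0$ and $H$, and the posterior is $\mu(\cdot\mid\Theta)$.

The expected posterior mass of $\Theta/2$ tends to one. Also, $\rho_i=(1+O(\iota))\rho_i^f$ and $f\ge\eta/2$, so \eqref{eq:lln} gives $\|n^{-1}\sum_i\rho_i-1\|_2\to0$ in probability. There are thus sets of \emph{good} transcripts, of probability tending to one, on which this norm tends to zero and $\mu(\Theta/2)/\mu(\Theta)\to1$, both uniformly.

Let $\mathsf N$ be the standard normal distribution function. For a potential with Hessian at least $H_0$, the isoperimetric inequality of \citet{BL} states that enlarging a set by $\{H_0\le1\}$ increases $\mathsf N^{-1}\circ\mu$ by at least one. With $x=\mathsf N^{-1}(\mu(\Theta))$, it gives
\[
\mu(\Theta/2)/\mu(\Theta)\le\mathsf N(x-1)/\mathsf N(x).
\]
The right side is increasing in $x$ and less than one. So $\mu(\Theta)\to1$ uniformly on good transcripts.

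Fix a good transcript and put $u=f^*-f_0$. We may assume that $\|u\|<\infty$. By the lemma of \citet{Borell}, a seminorm of a log-concave vector has $L^{2m}$ norm at most $C_m$ times its $L^m$ norm. Cauchy--Schwarz therefore gives
\[
\int_\Theta\|\theta-u\|^m\,d\mu\ge\big(1-C_m'\,\mu(\Theta^c)^{1/2}\big)\int\|\theta-u\|^m\,d\mu\ge(1-o(1))\,\E\|G\|^m .
\]
The last step uses Lemma~\ref{lem:convex} and the symmetry of $G$. The posterior risk is at least the left side. Average over good transcripts, and choose one that nearly minimizes $\E\|G\|^m$.
\end{proof}

\section{The multiscale Gaussian bound}\label{app:lower}

\subsection{Fine resolutions}

Keep the notation of Proposition~\ref{prop:gauss}. Let $\cV'\subset\cV$ consist of the polynomials with frequencies $|k|\ge2^{K_--c_0}$, and let $G'$ be Gaussian on $\cV'$ with precision $H$. Put
\[
\mathcal I=\{K_-,\dots,K_1\},\qquad\Gamma=\big\|(\E\|T_\ell G'\|_p)_{\ell\in\mathcal I}\big\|_{\ell_r}.
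\]
Let $\|\cdot\|_{(L)}$ be the loss restricted to the levels $\ell\le L$. Given its coefficients with $|k|<2^{K_--c_0}$, the element $G$ is a shift of $G'$. For fixed $L$ and large $n$, conditional Jensen gives
\begin{equation}\label{eq:split}
\E\|G\|^m\ge\E\big|\big(\|G\|_{(L)},\Gamma\big)\big|_r^m .
\end{equation}
We also use the identity
\begin{equation}\label{eq:variational}
\Var\mathsf l(G)=\sup_{h\ne0}\mathsf l(h)^2/H(h),
\end{equation}
valid for a linear functional $\mathsf l$ of a Gaussian element with precision $H$ on any subspace.

\begin{lemma}\label{lem:high}
Let $1/\bar p=1/2+1/p$. Let $w\ne0$ be a fixed real trigonometric polynomial, and let $B>0$. Suppose that each $u_i-\rho_i$ is constant, that $\sum_i\|u_i\|_2^2=O(N)$, and that $\sum_i\|wu_i\|_2^2\le(B^2+o(1))N$. Then
\[
\liminf\Gamma/\psi\ge(1-\eta)^2\|w\|_{\bar p}/B .
\]
\end{lemma}

\begin{proof}
\emph{The shared budget.} Approximate the Riemann integrable function $\varphi/(\omega+\delta)$ from below, for small $\delta$. By \eqref{eq:fold}, this gives an even Lipschitz function $\upsilon$ with $0\le\upsilon\le\varphi/\omega$ and with $A'=\int\upsilon\varphi$ as close to $A$ as we wish. Note that $\sum_\ell\upsilon(2^{-\ell}\xi)^2\le1$. Let $B_\ell$ be the Fourier multiplier $\upsilon(2^{-\ell}k)$, and put
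\[
v_{\ell,x}=B_\ell\delta_x\in\cV',\qquad h_\ell^2=\int w(x)^2H(v_{\ell,x})\,dx\qquad(\ell\in\mathcal I).
\]
We have $\ip{v_{\ell,x}}{\rho_i}=B_\ell u_i(x)$ and $H_0(v_{\ell,x})\lesssim NK^{-5}$. Since $\upsilon$ is Lipschitz, the commutator of $B_\ell$ with multiplication by $w$ has norm $O(2^{-\ell})$ on $L^2$. Hence
\[
\Big(\sum_{\ell\in\mathcal I}\|wB_\ell u_i\|_2^2\Big)^{1/2}\le\|wu_i\|_2+O(2^{-K_-})\|u_i\|_2,
\]
and therefore
\begin{equation}\label{eq:budget}
\sum_{\ell\in\mathcal I}h_\ell^2\le(B^2+o(1))N .
\end{equation}
We will show that, uniformly in $\ell\in\mathcal I$,
\begin{equation}\label{eq:onelevel}
\E\|T_\ell G'\|_p\ge(1-o(1))\,\gamma_\ell A'\|w\|_{\bar p}/h_\ell .
\end{equation}
The lemma follows from \eqref{eq:budget}, \eqref{eq:onelevel} and H\"older's inequality $\|\gamma\|_{\ell_s}\le\|\gamma/h\|_{\ell_r}\|h\|_{\ell_2}$. Indeed, $\|(\gamma_\ell)_{\mathcal I}\|_{\ell_s}\sim(1-\eta)^\nu\|(\gamma_\ell)_{\ell<K}\|_{\ell_s}$ with $\nu\le2$, and we may let $A'\to A$.

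\emph{Proof of \eqref{eq:onelevel} for $p<\infty$.} Put $\sigma(x)^2=\Var T_\ell G'(x)$. A Riemann sum gives $T_\ell v_{\ell,x}(x)=A'+o(1)$. By \eqref{eq:variational}, $\sigma(x)^2\ge(A'+o(1))^2/H(v_{\ell,x})$. Hence
\[
\|w\|_{\bar p}\le\|w/\sigma\|_2\|\sigma\|_p\le h_\ell\|\sigma\|_p/(A'+o(1)).
\]
Now $(\E\|T_\ell G'\|_p^p)^{1/p}=\gamma_\ell\|\sigma\|_p$. By Gaussian concentration and \eqref{eq:operator}, this differs from $\E\|T_\ell G'\|_p$ by at most
\[
C_p\sup_{H_0(h)\le1}\|T_\ell h\|_p\lesssim K^{5/2}N^{-1/2}2^{-d\ell/\max(p,2)}=o(N^{-1/2}).
\]
The difference is $o(1/h_\ell)$ by \eqref{eq:budget}.

\emph{Proof of \eqref{eq:onelevel} for $p=\infty$.} We choose $D=\lfloor2^{d\ell}/\ell\rfloor$ points one at a time. Suppose that $x_1,\dots,x_j$ have been chosen, with $j<D$. Given the values of $T_\ell G'$ at these points, $G'$ is a shift of a Gaussian element $G''$ with precision $H$ on a subspace $\cV''\subset\cV'$ of codimension at most $j$.

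On real $L^2$, define $\mathsf By=B_\ell(wy)$ and $\mathsf Th=wT_\ell h$. The operator $\mathsf{TB}$ has trace $(A'+o(1))\|w\|_2^2$ and norm $O(2^{-d\ell})$. Let $(y_a)$ be an orthonormal basis of $\mathsf B^{-1}\cV''$, which has codimension at most $j$. By \eqref{eq:variational} and Cauchy--Schwarz,
\begin{align*}
A'\|w\|_2^2-o(1)\le\sum_a\ip{y_a}{\mathsf{TB}y_a}
&\le\Big(\sum_a\Var\ip{y_a}{\mathsf TG''}\Big)^{1/2}\Big(\sum_aH(\mathsf By_a)\Big)^{1/2}\\
&\le\|w\|_2\max_x\big(\Var T_\ell G''(x)\big)^{1/2}\,h_\ell .
\end{align*}
In the last step, the two sums are bounded by their values over a full basis, which are $\E\|\mathsf TG''\|_2^2$ and $h_\ell^2$. We can thus choose a point $x_{j+1}$ with conditional standard deviation at least $\underline\sigma=(1-o(1))A'\|w\|_2/h_\ell$. For fixed $\delta\in(0,1)$, successive conditioning gives
\[
\Prob\Big(\max_{j\le D}|T_\ell G'(x_j)|\le(1-\delta)\gamma_\ell\,\underline\sigma\Big)\le\Prob\big(|Z|\le(1-\delta)\gamma_\ell\big)^D\to0 .
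\]
This proves \eqref{eq:onelevel}, since $\bar p=2$.
\end{proof}

\subsection{Completion of the lower bound}\label{app:cases}

\paragraph{The case $\tau\to\infty$.}
Take $f_0=1$, $w=1$ and $u_i=\rho_i-1$. With $c=\inf\rho_i$, integrating $(\rho_i-c)(e^\varepsilon c-\rho_i)\ge0$ gives
\[
\|u_i\|_2^2\le(1-c)(e^\varepsilon c-1)\le\lambda/4 .
\]
Lemma~\ref{lem:high} applies with $B=1/2$. Proposition~\ref{prop:gauss} and \eqref{eq:split}, followed by $\eta\to0$, give $\mathcal R_{n,\varepsilon}\ge(1-o(1))(2\psi)^m$.

\paragraph{The case $\tau\to\tau_0\in(0,\infty)$.}
Let $f_1\in\cF$ be arbitrary. Pass to a subsequence along which $n^{m/2}\E\|G\|^m$ tends to its lower limit, which we may assume finite. Put $\alpha_i=1-\inf\rho_i$ and $u_i=\rho_i-(1-\alpha_i)$. Then
\begin{equation}\label{eq:ui}
0\le u_i\le(e^\varepsilon-1)(1-\alpha_i),\qquad\int u_if_0=\alpha_i .
\end{equation}
Define the nonnegative functions
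\[
a_n=\frac1n\sum_i\alpha_iu_i,\qquad b_n=\frac1n\sum_i(1-\alpha_i)u_i .
\]
By Proposition~\ref{prop:gauss}, $a_n+b_n-n^{-1}\sum_i\alpha_i\to0$ in $L^2$. Along a further subsequence, $a_n$ and $b_n$ therefore converge weakly in $L^2$ to functions $a,b\ge0$ whose sum is a constant $\alpha_*\in[0,1]$.

\emph{Fine levels.} By \eqref{eq:ui} and $e^\varepsilon-1\sim\lambda$, we have $\sum_i\|wu_i\|_2^2\le(\int w^2b+o(1))N$. Apply Lemma~\ref{lem:high} and optimize over $w$. The equality case of H\"older's inequality and the density of polynomials in $L^2$ give
\begin{equation}\label{eq:fine}
\liminf\sqrt n\,\Gamma\ge(1-\eta)^2\tau_0\|b^{-1/2}\|_p .
\end{equation}
The left side is finite, so $b>0$ almost everywhere and $\alpha_*>0$.

\emph{The limiting design.} Let $w$ be bounded. If $\alpha_i>0$, then $2w-\alpha_iw^2\le1/\alpha_i$, and so $\int(2w-\alpha_iw^2)u_if_0\le1$. This also holds if $\alpha_i=0$. Average over $i$ and pass to the limit, using $f_0\in L^2$, to get
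\[
\int(2\alpha_*w-aw^2)f_0\le1 .
\]
Take $w=\alpha_*/(a+\delta)$ and let $\delta\to0$. This gives $\kappa:=\alpha_*^2\int f_0/a\le1$. Since $a<\alpha_*$, we also have $\kappa>\alpha_*$. Set
\[
\alpha=\frac{\alpha_*}\kappa\in(0,1),\qquad F=\frac{\alpha_*^2f_0}{\kappa a},\qquad g=\frac{\alpha f_0\,b}{(1-\alpha)a}.
\]
Then $F=\alpha f_0+(1-\alpha)g$, and both $F$ and $g$ are densities. Direct substitution gives
\begin{equation}\label{eq:identify}
\frac a{f_0}=\frac{\kappa\alpha^2}F\le\frac{\alpha^2}F,\qquad
\frac1\alpha+\frac{f_0}{(1-\alpha)g}=\frac\kappa b\le\frac1b .
\end{equation}

\emph{Coarse levels.} Let $h$ be a fixed mean-zero polynomial. Then $H_0(h)=o(n)$ by \eqref{eq:moderate}, and Cauchy--Schwarz gives $\ip h{\rho_i}^2=\ip h{u_i}^2\le\alpha_i\int h^2u_i/f_0$. By \eqref{eq:identify},
\[
\limsup H(h)/n\le\alpha^2\int h^2/F .
\]
The weight $1/F$ is bounded, and convergence in $L^2(1/F)$ implies convergence in $L^1$. So for each polynomial $w$, mean-zero polynomials approximate $F(w-\E_Fw)$ in $L^2(1/F)$. By \eqref{eq:variational},
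\[
\liminf n\Var\ip Gw\ge\alpha^{-2}\Var_Fw .
\]
On the unit sphere of a fixed finite-dimensional space of mean-zero $w$, finitely many $h$ achieve this bound within any given tolerance. The bound therefore holds as an inequality between covariance matrices.

Combine this with \eqref{eq:split}, \eqref{eq:fine} and \eqref{eq:identify}, and let $L\to\infty$. We obtain
\[
\liminf n^{m/2}\mathcal R_{n,\varepsilon}\ge(1-\eta)^{2m}\Phi(\tau_0,f_0).
\]
Any pair $(\alpha,g)$ for $f_0$ yields a pair for $f_1$, defined by $\alpha'=(1-\eta)\alpha$ and $(1-\alpha')g'=\alpha\eta+(1-\alpha)g$. The mixture $F$ is unchanged, and each entry in \eqref{eq:Phi} grows by at most the factor $(1-\eta)^{-1}$. Thus $\Phi(\tau_0,f_0)\ge(1-\eta)^m\Phi(\tau_0,f_1)$. Let $\eta\to0$ and take the supremum over $f_1$.

\paragraph{The case $\tau\to0$.}
It is enough to bound the nonprivate risk. For each mean-zero polynomial $h$, the densities $f_0+h/\sqrt n$ eventually lie in $\cF$. Their scores $h/f_0$ form a linear space that is dense among the mean-zero functions in $L^2(f_0)$. The local asymptotic minimax theorem \citep[Theorem~25.21]{vdV} bounds the risk of a differentiable finite-dimensional parameter, under an even convex loss, from below by the expected loss of its efficient Gaussian limit. For finitely many Fourier coefficients, that limit is given by $\GG_{f_0}$. Hence
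\[
\liminf n^{m/2}\mathcal R_{n,\infty}\ge\E\|\GG_{f_0}\|_{(L)}^m\ge(1-\eta)^{m/2}\,\E\|\GG_{f_1}\|^m_{(L)} .
\]
Let $L\to\infty$ and $\eta\to0$, and take the supremum over $f_1$. The resulting bound is $\Phi_0$, which completes the proof of Theorem~\ref{thm:main}.

\end{document}
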